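\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\To}{\longrightarrow}
\newcommand{\BL}{\mathcal{BL}}

\begin{document}
\setcounter{tocdepth}{1}

\title{An elementary proof of amalgamation in Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Avil\'es and Tradacete that push-outs of Banach lattices preserve isometric embeddings, and hence of the amalgamation property. Inserting positive parts in the formula for the push-out norm of Banach spaces defines an order which respects the suprema of both given lattices. The Riesz completion of this order yields the amalgam. No measure theory, duality, free Banach lattices or finite-dimensional approximation are needed. We also shorten the proofs of two theorems of the same authors on separable injectivity.
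\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

We work in the category $\BL$ whose objects are real Banach lattices and whose arrows, called homomorphisms, are the bounded operators preserving finite suprema. Consider the problem of completing two contractive homomorphisms $T_1,T_2$ to a commutative square of contractive homomorphisms:
\begin{center}
\begin{tikzcd}
X_1\arrow[r,dashed,"S_1"]& Z \\
X_0\arrow[r,"T_2"]\arrow[u,"T_1"]& X_2\arrow[u,dashed,"S_2"']
\end{tikzcd}
\end{center}
The main theorem of A. Avil\'es and P. Tradacete in \cite[Theorem 4.4]{AT} says that if $T_2$ is isometric, then $S_1$ can be made isometric too. Equivalently, $S_1$ is isometric when the square is an isometric push-out. The case of two isometric embeddings gives the amalgamation property, which was obtained independently by M. A. Tursi \cite{Tursi}.

Both proofs are long. In \cite{AT}, push-outs are built from free Banach lattices, and the problem is moved to $L_1$ spaces by Kakutani's theorem. It is then moved to measure spaces by theorems of Maharam and Iwanik, and solved there by Kellerer's work on marginals. Tursi first amalgamates sublattices of $\ell_\infty^m(\ell_1^n)$ by a computation with atoms, and then approximates, using the universality of $C(\Delta,L_1)$. We know of no other proof. Recent work on $p$-convex push-outs \cite{GLTT} and on free products \cite{MT1} takes the theorem as an input.

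Our purpose is to show that the familiar argument for Banach spaces needs only a small change. There, one gives $X_1\times X_2$ the seminorm $\inf_z(\|x-T_1z\|+\|y+T_2z\|)$. We use instead
$$
p(x,y)=\inf_{z\in X_0}\big(\|(x-T_1z)^+\|+\|(y+T_2z)^+\|\big),
$$
and declare that $u\preceq v$ when $p(u-v)=0$. This need not be a lattice order. However, finite suprema in $X_1$ and $X_2$ remain suprema for $\preceq$, because two inequalities witnessed by $z$ and $z'$ are both witnessed by $z\vee z'$ (Lemma~\ref{key}). The missing suprema can be added by the Riesz completion, a standard construction that we prove in Section~\ref{s:riesz}. The norm estimate is then the triangle inequality, and the main result, Theorem~\ref{main}, follows in Section~\ref{s:amalgamation}.

Sections~\ref{s:L1} and~\ref{s:nonsep} are supplements and play no part in that proof. They give short arguments for two further results of \cite{AT}: $L_1([0,1]^\kappa)$ is $1$-separably $\BL$-injective for uncountable $\kappa$, and no nonzero separable Banach lattice is separably $\BL$-injective.

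Several ideas used here have earlier sources. The plan of amalgamating the underlying orders and then completing is that of B. J\'onsson for abstract lattices \cite{Jonsson}. The Riesz completion is due to M. van Haandel \cite{vH}, and extending a seminorm to it by majorization is standard, cf.~\cite{KvG}. Norming an amalgam by the solid convex hull of the two unit balls, as we do in effect, appears in \cite{Tursi}. For vector lattices without norms, amalgamation is classical and is proved by passing to totally ordered quotients, whose linear push-out is ordered by extending the sum of the two cones; see \cite{Pierce} and \cite[Section 2]{MT2}. That method gives no control of norms. What we add is the observation that the order defined by $p$ is Archimedean and still preserves the given suprema, so that J\'onsson's plan can be carried out isometrically.

Our terminology for Banach lattices follows \cite{LT2}.

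\section{Preliminaries: van Haandel's Riesz completion}\label{s:riesz}

A \emph{vector preorder} on a real vector space $E$ is a reflexive and transitive relation $\preceq$ that is preserved by translations and by multiplication by nonnegative scalars. It is \emph{directed} if every finite set has an upper bound. It is \emph{Archimedean} if $u\preceq0$ whenever there is $v$ with $nu\preceq v$ for all $n\in\mathbb N$. The next lemma is known, cf.~\cite[Proposition 2.2.3 and Theorem 2.4.5]{KvG}.

\begin{lemma}[Riesz completion]\label{riesz}
Let $\preceq$ be a directed Archimedean vector preorder on $E$. There are a vector lattice $V$ and a linear map $q:E\To V$ such that:
\begin{enumerate}
\item[(a)] $qu\leq qv$ if and only if $u\preceq v$.
\item[(b)] If $w$ is a least upper bound of $u$ and $v$, then $qw=qu\vee qv$.
\item[(c)] Every element of $V$ lies below an element of $q(E)$.
\end{enumerate}
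\end{lemma}

\begin{proof}
The letters $A,B,C$ denote nonempty finite subsets of $E$, to be thought of as formal suprema. Let $A^\uparrow\neq\emptyset$ be the set of upper bounds of $A$, and write $A\leq B$ if $B^\uparrow\subset A^\uparrow$. For this preorder, $A\cup B$ is a least upper bound of $A$ and $B$. With the usual sum of sets, we claim that
\begin{equation}\label{cancel}
A\leq B\iff A+C\leq B+C.\tag{$\star$}
\end{equation}
The direct implication holds because $(A+C)^\uparrow=\bigcap_{c\in C}(A^\uparrow+c)$. For the converse, fix $a\in A$ and $b\in B^\uparrow$. If $d\in C^\uparrow$, then $b+d\in(B+C)^\uparrow\subset(A+C)^\uparrow$, so $d+b-a\in C^\uparrow$. Iterating, $n(a-b)\preceq d-c$ for all $n$ and all $c\in C$. Hence $a\preceq b$, which proves \eqref{cancel}.

Now consider formal differences $A\ominus B$, and put
$$
A\ominus B\leq A'\ominus B'\quad\text{if}\quad A+B'\leq A'+B.
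$$
By \eqref{cancel}, this relation is transitive and compatible with termwise addition. Identifying two differences when each is below the other, we get an ordered abelian group $V$, in which $-(A\ominus B)=B\ominus A$. Setting $\lambda(A\ominus B)=\lambda A\ominus\lambda B$ for $\lambda\geq0$ makes $V$ an ordered vector space. The only axiom that is not immediate requires $(\lambda+\mu)A$ and $\lambda A+\mu A$ to have the same upper bounds for $\lambda,\mu\geq0$. They do, since the second set lies between the first and its convex hull.

Any two elements of $V$ can be written as $A\ominus C$ and $B\ominus C$. As sums distribute over unions, their supremum is $(A\cup B)\ominus C$. Thus $V$ is a vector lattice, and the linear map $qu=\{u\}\ominus\{0\}$ satisfies (a) and (b). For (c), note that $A\ominus B\leq q(a-b)$ whenever $a\in A^\uparrow$ and $b\in B$.
\end{proof}

\section{Amalgamation of orders and Banach lattices}\label{s:amalgamation}

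Fix Banach lattices $X_0,X_1,X_2$ and homomorphisms $T_i:X_0\To X_i$ for $i=1,2$. Let $E=X_1\times X_2$, with inclusions $j_1x=(x,0)$ and $j_2y=(0,y)$, and define
$$
p(x,y)=\inf_{z\in X_0}\big(\|(x-T_1z)^+\|+\|(y+T_2z)^+\|\big).
$$
Changing $z$ to $-z$ shows that the two indices play symmetric roles. Since $x\mapsto\|x^+\|$ is sublinear on any Banach lattice, $p$ is a nonnegative sublinear functional. Therefore
$$
u\preceq v\iff p(u-v)=0
$$
defines a vector preorder on $E$. Moreover $p$ is increasing for $\preceq$, because $p(u)\leq p(u-v)+p(v)$.

\begin{lemma}\label{key}
The preorder $\preceq$ is directed and Archimedean. For $i=1,2$ and $a,b\in X_i$, the element $j_i(a\vee b)$ is a least upper bound of $j_ia$ and $j_ib$.
\end{lemma}

\begin{proof}
Taking $z=0$, we see that $u\preceq v$ whenever $u\leq v$ coordinatewise. So $\preceq$ is directed, and $j_i(a\vee b)$ is an upper bound of $j_ia$ and $j_ib$. If $nu\preceq v$ for all $n$, then $np(u)\leq p(v)$ for all $n$, so $p(u)=0$ and $u\preceq0$.

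For the remaining assertion we may suppose $i=1$. Let $(x,y)$ be an upper bound of $j_1a$ and $j_1b$, and let $\varepsilon>0$. There are $z_a,z_b\in X_0$ with
$$
\|(c-x-T_1z_c)^+\|+\|(T_2z_c-y)^+\|<\varepsilon\qquad\text{for }c=a,b.
$$
Put $z=z_a\vee z_b$. As $T_1$ is positive and $T_2z=T_2z_a\vee T_2z_b$, we have
\begin{align*}
\big((a\vee b)-x-T_1z\big)^+&\leq(a-x-T_1z_a)^++(b-x-T_1z_b)^+,\\
(T_2z-y)^+&\leq(T_2z_a-y)^++(T_2z_b-y)^+.
\end{align*}
Taking norms and adding gives $p\big(j_1(a\vee b)-(x,y)\big)<2\varepsilon$. Hence $j_1(a\vee b)\preceq(x,y)$.
\end{proof}

\begin{theorem}\label{square}
There are a Banach lattice $Z$ and contractive homomorphisms $S_i:X_i\To Z$ with $S_1T_1=S_2T_2$ and the following property. If $\|T_1z\|\leq\|T_2z\|$ for all $z\in X_0$, then $S_1$ is an isometry, and likewise with the indices exchanged.
\end{theorem}

\begin{proof}
Let $q:E\To V$ be given by Lemma~\ref{riesz}. By (b) and Lemma~\ref{key}, the linear maps $qj_1$ and $qj_2$ preserve finite suprema. Since $p$ vanishes at $\pm(T_1z,-T_2z)$ for every $z\in X_0$, (a) gives $qj_1T_1=qj_2T_2$. For $v\in V$ let
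$$
\rho(v)=\inf\{p(u):u\in E,\ |v|\leq qu\}.
$$
This is finite by (c), and it is a lattice seminorm because $p$ is sublinear. Let $Z$ be the completion of the normed lattice $V/\ker\rho$, and let $S_i:X_i\To Z$ be induced by $qj_i$. For $x\in X_1$ we have $|qj_1x|=qj_1|x|$. So (a) and the monotonicity of $p$ give
$$
\|S_1x\|=p(|x|,0)=\inf_{z\in X_0}\big(\|(|x|-T_1z)^+\|+\|(T_2z)^+\|\big).
$$
The choice $z=0$ shows that $S_1$ is contractive. Suppose now that $\|T_1z\|\leq\|T_2z\|$ for all $z$. From $|x|\leq(|x|-T_1z)^++T_1(z^+)$ and $T_2(z^+)=(T_2z)^+$ we get
$$
\|x\|\leq\|(|x|-T_1z)^+\|+\|(T_2z)^+\|\qquad\text{for all }z\in X_0,
$$
that is, $\|x\|\leq\|S_1x\|$. The statements about $S_2$ follow by symmetry.
\end{proof}

Following \cite{AT}, contractive homomorphisms $\tilde T_i:X_i\To PO$ with $\tilde T_1T_1=\tilde T_2T_2$ form an \emph{isometric push-out} if they have this universal property: for any homomorphisms $R_i:X_i\To Y$ with $R_1T_1=R_2T_2$, there is a unique homomorphism $\gamma:PO\To Y$ with $\gamma\tilde T_i=R_i$ for $i=1,2$, and it satisfies $\|\gamma\|\leq\max\{\|R_1\|,\|R_2\|\}$.

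\begin{theorem}[{\cite[Theorem 4.4]{AT}}]\label{main}
Consider an isometric push-out in $\BL$ with $\|T_1\|\leq1$:
\begin{center}
\begin{tikzcd}
X_1\arrow[r,"\tilde T_1"]& PO \\
X_0\arrow[r,"T_2"]\arrow[u,"T_1"]& X_2\arrow[u,"\tilde T_2"']
\end{tikzcd}
\end{center}
Then $\tilde T_1$ is an isometry whenever $T_2$ is.
\end{theorem}

\begin{proof}
We have $\|T_1z\|\leq\|z\|=\|T_2z\|$, so the map $S_1$ of Theorem~\ref{square} is an isometry. There is a contraction $\gamma:PO\To Z$ with $\gamma\tilde T_1=S_1$. Hence $\|x\|=\|S_1x\|\leq\|\tilde T_1x\|\leq\|x\|$ for every $x\in X_1$.
\end{proof}

The normalization $\|T_1\|\leq1$ is left implicit in the statement in \cite{AT}, and is used in the proof given there. It is no restriction, since the conclusion forces it: if $T_2$ and $\tilde T_1$ are isometries, then $\|T_1z\|=\|\tilde T_2T_2z\|\leq\|z\|$.

\begin{corollary}[Amalgamation property]
Any two isometric homomorphisms $T_i:X_0\To X_i$ can be completed to a commutative square of isometric homomorphisms between Banach lattices.
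\end{corollary}

\begin{proof}
Here $\|T_1z\|=\|T_2z\|$ for all $z$, so both maps of Theorem~\ref{square} are isometries.
\end{proof}

As a remark, local convexity was not used. For $0<r<1$, the results of this section hold for complete $r$-normed lattices, such as $L_r[0,1]$. One replaces the sum $\alpha+\beta$ of the two norms in the definition of $p$ by $(\alpha^r+\beta^r)^{1/r}$, and applies each triangle inequality to $r$-th powers.

\section{Separable injectivity of large $L_1$ spaces}\label{s:L1}

A Banach lattice $Z$ is \emph{separably $\BL$-injective} if, for all separable Banach lattices $X\subset Y$, each homomorphism $X\To Z$ extends to a homomorphism $Y\To Z$. It is \emph{$1$-separably $\BL$-injective} if the extension can be chosen with the same norm.

In the next proof, the passage to an $L_1$ space follows \cite[Theorem 6.2]{AT}. The transfinite construction used in that paper is replaced by a standard fact on randomization \cite[Lemma 3.22 and Theorem 6.3]{Kallenberg}. Let $\Omega$ and $S$ be Polish spaces, and let $m$ be Lebesgue measure on $[0,1]$. Then every Borel probability on $\Omega\times S$ with first marginal $\mu$ is the image of $\mu\otimes m$ under a Borel map of the form $(\omega,t)\mapsto(\omega,g(\omega,t))$.

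\begin{theorem}[{\cite[Theorem 6.5]{AT}}]
If $\kappa$ is uncountable, then $L_1([0,1]^\kappa)$ is $1$-separably $\BL$-injective.
\end{theorem}

\begin{proof}
Let $X\subset Y$ be separable and let $T:X\To L_1([0,1]^\kappa)$ be a homomorphism of norm one. Its range lies in $L_1(\mu)$, where $\mu$ is the product measure on $\Omega=[0,1]^A$ for some countable $A\subset\kappa$. By Theorem~\ref{square}, $T$ extends to a contractive homomorphism from $Y$ into a Banach lattice $W\supset L_1(\mu)$. Passing to a sublattice, we may take $W$ separable. Since there is a coordinate outside $A$, it suffices to find a contractive homomorphism $W\To L_1(\mu\otimes m)$ extending the natural inclusion of $L_1(\mu)$.

By the Hahn--Banach theorem, the integral on $L_1(\mu)$ extends to a functional $w^*$ on $W$ with $w^*(w)\leq\|w^+\|$. It is positive and has norm one. The Hausdorff completion of $W$ for the seminorm $w^*(|w|)$ is a separable $L_1$ space, by Kakutani's theorem \cite[Theorem 1.b.2]{LT2}. Restrict to the support of the image of $1\in L_1(\mu)$, and use that image as a density. This gives a probability $\nu$, with $L_1(\nu)$ separable, and a contractive homomorphism $J:W\To L_1(\nu)$ which is isometric on $L_1(\mu)$ and has $J1=1$.

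Let $\pi_a$ be the coordinate functions on $\Omega$, and consider the $\Omega$-valued random variable $\xi=(J\pi_a)_{a\in A}$. The equality $Jh=h(\xi)$ holds on the sublattice generated by $1$ and the $\pi_a$, hence on $C(\Omega)$ by the Stone--Weierstrass theorem. As $J$ preserves integrals on $L_1(\mu)$, the law of $\xi$ is $\mu$.

Take a dense sequence in $L_1(\nu)$ and view it as an $\mathbb R^{\mathbb N}$-valued random variable $\eta$. Every element of $L_1(\nu)$ has the form $F(\xi,\eta)$ with $F$ Borel. Apply the randomization fact to the law of $(\xi,\eta)$. Then $F(\xi,\eta)\mapsto F(\omega,g(\omega,t))$ defines an isometric homomorphism $U:L_1(\nu)\To L_1(\mu\otimes m)$. We have $(UJh)(\omega,t)=h(\omega)$ for $h\in C(\Omega)$, and by density for $h\in L_1(\mu)$. So $UJ$ is the required map.
\end{proof}

\section{Separable Banach lattices are not separably injective}\label{s:nonsep}

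The case of $L_1[0,1]$ is excluded in \cite[Proposition 8.1]{AT} because the graph of a function is a null subset of the square. A quantitative form of that idea applies directly to every separable Banach lattice, so the study of the ideals of $C(\Delta,L_1)$ can be avoided.

\begin{theorem}[{\cite[Theorem 8.5]{AT}}]
If $Z$ is separable and separably $\BL$-injective, then $Z=\{0\}$.
\end{theorem}

\begin{proof}
Let $Y$ be the completion of $C([0,1],Z)$ for the lattice norm
$$
\|y\|_Y=\Big\|\int_0^1|y(t)|\,dt\Big\|_Z.
$$
This norm is dominated by the supremum norm, so $Y$ is separable. The constant functions form an isometric copy of $Z$, so there is a homomorphism $P:Y\To Z$ that is the identity on $Z$. Given $e\geq0$ in $Z$, put
$$
y(t)=te,\qquad w=Py,\qquad y_n=(e-n|y-w|)^+.
$$
Since $P(y-w)=0$, we have $Py_n=e$. On the other hand,
$$
\int_0^1(e-n|te-w|)^+\,dt\leq\frac2n\,e.
$$
To see this, represent the ideal of $Z$ generated by $e+|w|$ as a space $C(K)$, by Kakutani's theorem \cite[Theorem 1.b.6]{LT2}. The integrand is continuous as a $C(K)$-valued function, so the integral can be computed pointwise. At each $k\in K$ the integrand is at most $e(k)$, and it vanishes for $t$ outside an interval of length $2/n$. We conclude that $\|e\|=\|Py_n\|\leq2\|P\|\|e\|/n$ for all $n$, so $e=0$.
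\end{proof}

\end{document}
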